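\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{Wilson loops and M2--branes in $\mathcal N=4$ Chern--Simons quivers with unequal ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute circular 1/2 BPS Wilson loops at strong coupling in $\mathcal N=4$ Chern--Simons--matter quivers with $2r$ nodes, alternating levels $\pm k$ and unequal ranks. The range covered includes all quivers with $k\geq3$ whose adjacent ranks differ by less than $k/2$. Writing the matrix model with a positive measure, we find the exact phase of every double--node loop. We show that the ratios of different loops are products of sines of the rank differences, with an error that we bound at finite $N$. A one--loop saddle point fixes the normalization. The sum of the loops, which is the operator produced by Higgsing, has modulus $e^{\pi\sqrt{2N/k}}/(2\sin\frac{2\pi}{rk})$ at large $N$, in agreement with the action and fluctuation determinant of an M2--brane. We also show that the M2--/anti--M2--brane degeneracy found for equal ranks in arXiv:1705.02322 is exact for all ranks, and that the anti--M2--brane must be matched with the $\psi_2$--loop in the antifundamental representation.
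\end{abstract}

\section{Introduction}

Supersymmetric Wilson loops (WLs) can be followed from weak to strong coupling, and so they give sharp tests of holography. In ABJ(M) theory \cite{ABJM,ABJ} the circular 1/2 BPS WL \cite{DT} is computed by a matrix model \cite{KWY} whose large $N$ expansion is known in detail \cite{DMP,KMSS,BKT}. The dual M2--brane reproduces both the exponent and the prefactor \cite{GT}. This calculation has been carried to two loops \cite{BKTM} and extended at one loop to general Sasaki--Einstein backgrounds \cite{GN}.

Less is known for $\mathcal N=4$ super Chern--Simons--matter (SCSM) theories with gauge group $\prod_{a=1}^{2r}U(N_a)$ and alternating levels $\pm k$ \cite{GW,HLLLP}. Each link of the quiver carries two 1/2 BPS operators with the same supercharges, the $\psi_1$-- and $\psi_2$--loops \cite{OWZ1,CDT}. Extending \cite{LL}, Lietti, Mauri, Penati and Zhang \cite{LMPZ} derived them from heavy particles and antiparticles. For equal ranks they matched them with an M2--brane and an anti--M2--brane at different positions in $\mathrm S^7/(\mathrm Z_{rk}\times\mathrm Z_r)$. The later brane analysis of \cite{MPZ} and the Fermi gas computation of \cite{OWZ2} are also restricted to equal ranks.

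For unequal ranks the loops have been computed at weak coupling \cite{GLMPS,BGLMPS}, where they differ at three loops. This led \cite{LMPZ} to expect that the brane degeneracy disappears, and the duals were left as an open problem (see also the review \cite{Roadmap}). To our knowledge, for $r>1$ and unequal ranks nothing has been computed at strong coupling beyond the leading exponent \cite{FS}, which does not see the rank differences.

In this paper we treat unequal ranks. We set $M_a=N_a-N_{a+1}$ and $N=\min_aN_a$, and study the matrix model in the range
\begin{equation}\label{range}
k\geq3,\qquad |M_a|\leq k-2,\qquad M_{a+2}-M_a<k .
\end{equation}
The last two conditions hold whenever all $|M_a|<k/2$. Let $W^{(a)}$ be the unnormalized fundamental loop on the link $(a,a+1)$, and let $W=\sum_{a\,\rm odd}W^{(a)}$ be the global operator of \cite{LMPZ}. Our first result is that, at finite $N$ and $k$,
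\begin{equation}\label{phase}
\vev{W^{(a)}}=e^{i\theta_a}w_a,\qquad \theta_a=(-1)^{a+1}\frac{\pi M_a}{k},\qquad w_a\in\mathbb R,\quad w_a\geq2N .
\end{equation}
The second is that one number controls all $2r$ loops. Define
\begin{equation}\label{ca}
c_a=\prod_{j=1}^{r-1}\Big[2\sin\frac{\pi(jk+M_a-M_{a+2j})}{rk}\Big]^{-1},\qquad
\theta=\frac1r\sum_{a\,\rm odd}\theta_a .
\end{equation}
For $r\geq2$ there is a constant $C$, depending only on $k$ and $r$, such that for every $N$
\begin{equation}\label{ratio}
\big|\,w_a-c_a\,e^{-i\theta}\vev W\big|\leq C\,\big(1+|\vev W|\big)^{1-2/r}.
\end{equation}
The third is the value of this number at large $N$ and fixed $k$, $M_a$,
\begin{equation}\label{norm}
\vev W=\frac{e^{i\theta}\,e^{\pi\sqrt{2N/k}}}{2\sin\frac{2\pi}{rk}}\,\big[1+O(N^{-1/2})\big].
\end{equation}
Equations \eqref{phase} and \eqref{ratio} are proved without approximation, with the usual prescription for the Fresnel integrals of the matrix model. Equation \eqref{norm} comes from a one--loop saddle point expansion. Together they imply that $w_a/w_b=c_a/c_b$ to all orders in $1/N$.

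We also show that the particle and antiparticle loops are exactly degenerate for arbitrary ranks. The antiparticle loop is the $\psi_2$--loop in the \emph{antifundamental} representation. The three--loop splitting compares two fundamental loops, so it does not constrain the two branes.

Our starting point is a form of the matrix model in which some eigenvalues are frozen at imaginary values and WLs act as shift operators. It was developed for ABJ theory in \cite{AHS,Honda,HNS} and for general quivers in \cite{Assel,AG,HK}. We also use a version of the observation of \cite{HHMO} that a 1/2 BPS insertion has rank one. The new step is a set of $r-1$ identities relating different links, whose remainders are bounded by the WLs themselves.

Section \ref{s2} introduces the operators and derives the particle--antiparticle degeneracy. Section \ref{s3} proves \eqref{phase} and \eqref{ratio}, and section \ref{s4} derives \eqref{norm}. In section \ref{s5} we compare with M2--branes, and section \ref{s6} discusses what remains open. Appendix \ref{aA} gives the transformation of the matrix model and appendix \ref{aB} contains checks at weak coupling.

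\section{$\mathcal N=4$ SCSM theories with alternating levels}\label{s2}

The nodes are labelled modulo $2r$. Odd nodes have level $k$, even nodes have level $-k$, and link $a$ joins nodes $a$ and $a+1$. We use the conventions of \cite{LMPZ}. The lagrangian is that of ABJ theory, with the fields $A_\mu,B_\mu,\phi_I,\psi^I$ restricted to the block matrices specified by the quiver.

\subsection{1/2 BPS Wilson loops}

On a timelike line, Higgsing along $\phi_1$ with particles or antiparticles gives respectively \cite{LMPZ}
\begin{equation}\label{conn}
L_1=\begin{pmatrix}A_0-\Phi&\sqrt{\frac{4\pi}k}\,\psi^1_+\\ \sqrt{\frac{4\pi}k}\,\bar\psi_{1-}&B_0-\Phi'\end{pmatrix},\qquad
\tilde L_1=\begin{pmatrix}A_0+\Phi&\sqrt{\frac{4\pi}k}\,\psi^1_-\\ -\sqrt{\frac{4\pi}k}\,\bar\psi_{1+}&B_0+\Phi'\end{pmatrix}.
\end{equation}
Here $\Phi=\frac{2\pi}k(\phi_1\bar\phi^1-\sum_{I\neq1}\phi_I\bar\phi^I)$, and $\Phi'$ has the factors in the opposite order. Both superconnections split into $r$ blocks, one for each odd link. An $SU(2)$ R--symmetry rotation gives $L_2$ and $\tilde L_2$. The $\psi_1$-- and $\psi_2$--loops are the holonomies of $L_1$ and $\tilde L_2$. Higgsing along the other scalar doublet gives the loops on even links.

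On a circle, both loops on a link are cohomologically equivalent to the sum of the bosonic 1/4 BPS loops of its two nodes \cite{OWZ1,CDT}. We write $\sh x=2\sinh\pi x$, $\ch x=2\cosh\pi x$ and
\begin{equation}
D(x;y)=\frac{\prod_{i<j}\sh(x_i-x_j)\prod_{i<j}\sh(y_i-y_j)}{\prod_{i,j}\ch(x_i-y_j)} .
\end{equation}
Localization \cite{KWY} gives, up to a constant,
\begin{equation}\label{mm}
Z=\int\prod_{a=1}^{2r}d^{N_a}\sigma^{(a)}\;e^{i\pi k(-1)^{a+1}\Tr(\sigma^{(a)})^2}\,D(\sigma^{(a)};\sigma^{(a+1)}),
\end{equation}
with the insertion
\begin{equation}\label{ins}
W^{(a)}=\Tr e^{2\pi\sigma^{(a)}}+\Tr e^{2\pi\sigma^{(a+1)}} .
\end{equation}
The brackets in \eqref{phase}--\eqref{norm} are normalized averages in this model. Applying them to the fermionic operators uses the cohomological equivalence at framing one, for which \cite{MOPWZ} gives perturbative evidence.

Two properties will be useful. The sum of $W^{(a)}$ over even links equals the sum $W$ over odd links. Moreover, relabelling $a\to a+1$ and taking the complex conjugate exchanges odd and even links and preserves \eqref{range}. It is therefore enough to prove each statement for one kind of link.

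\subsection{Antiparticle loops from charge conjugation}\label{s22}

Consider the linear transformation
\begin{equation}\label{C}
A_\mu\to-A_\mu^T,\qquad B_\mu\to-B_\mu^T,\qquad
\phi_I\leftrightarrow(\bar\phi^I)^T,\qquad \psi^I\leftrightarrow(\bar\psi_I)^T ,
\end{equation}
where $T$ acts on colour indices. It maps $D_\mu\phi_I$ to $(D_\mu\bar\phi^I)^T$ and reverses the order of the fields in every trace. Using $\chi\psi=\psi\chi$ and $\chi\gamma^\mu\psi=-\psi\gamma^\mu\chi$, each term of the ABJ lagrangian is invariant except for the two Yukawa couplings
\begin{equation}
\epsilon^{IJKL}\Tr(\phi_I\bar\psi_J\phi_K\bar\psi_L)
\quad\text{and}\quad
-\epsilon_{IJKL}\Tr(\bar\phi^I\psi^J\bar\phi^K\psi^L),
\end{equation}
which are exchanged. Each matrix element is mapped to the conjugate field in the same position, so the block structure is respected. Thus \eqref{C} is a symmetry for all ranks, including those outside \eqref{range}.

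Since $\Phi\to\Phi^T$ and $\Phi'\to\Phi'^T$, it acts on \eqref{conn} as
\begin{equation}
L_1\to\begin{pmatrix}-(A_0+\Phi)^T&\sqrt{\frac{4\pi}k}\,(\bar\psi_{1+})^T\\ \sqrt{\frac{4\pi}k}\,(\psi^1_-)^T&-(B_0+\Phi')^T\end{pmatrix}=-\tilde L_1^{\,\rm st},
\end{equation}
where st is the supertranspose. This is $\tilde L_1$ in the antifundamental representation. It is also the operator that Higgsing produces, because in \cite{LMPZ} $\tilde L_1$ acts on the antiparticle fields from the right. Composing with the R--symmetry rotation, we obtain on each link
\begin{equation}\label{deg}
\vev{W_{\psi_1}^{\rm fund}}=\vev{W_{\psi_2}^{\rm antifund}} .
\end{equation}
Only internal symmetries were used, so \eqref{deg} holds on the circle as well, at any coupling and framing. The two operators preserve the same supercharges, since these do not depend on the representation.

\section{Exact relations from localization}\label{s3}

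\subsection{A positive matrix model}

Set $\ve=i/k$. For $\ell=1,\dots,r$ we introduce a layer of $n_\ell=\min(N_{2\ell-1},N_{2\ell})$ real variables $t^{(\ell)}_n$. We also introduce $|M|$ frozen values, with $M=M_{2\ell-1}$,
\begin{equation}\label{frozen}
m\ve,\qquad m=-\tfrac{|M|-1}2,\ -\tfrac{|M|-3}2,\ \dots,\ \tfrac{|M|-1}2 .
\end{equation}
Let $\alpha^{(\ell)}$ and $\beta^{(\ell)}$ be lists of lengths $N_{2\ell-1}$ and $N_{2\ell}$. Both contain all the $t^{(\ell)}_n$, and the longer one also contains the frozen values. In appendix \ref{aA} we show that
\begin{equation}\label{pos}
Z\propto\int\prod_{\ell=1}^r\Big[D_\ell\prod_{n}dt_n^{(\ell)}\,V_\ell(t^{(\ell)}_n)\Big],\qquad
D_\ell=D(\beta^{(\ell-1)};\alpha^{(\ell)}),
\end{equation}
where $V_\ell(t)=1/\ch(kt)$ for even $M_{2\ell-1}$ and $V_\ell(t)=1/\sh(kt)$ for odd $M_{2\ell-1}$. In both cases
\begin{equation}\label{anti}
V_\ell(t+\ve)=-V_\ell(t).
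\end{equation}
We also show there that the integral converges absolutely, even with a factor $e^{2\pi|t_n^{(\ell)}|}$ inserted.

Up to a constant, the integrand is non--negative. The factors $\sh(t_n-t_{n'})$ occur squared, and the nonzero frozen values occur in conjugate pairs. For odd $M_{2\ell-1}$, the frozen value $0$ combines with $V_\ell$ into $\sh t/\sh(kt)>0$. So \eqref{pos} defines a probability measure, which is invariant under $t\to-t$.

For an entire function $f$ that is $O(e^{2\pi|\Re u|})$ in horizontal strips, define
\begin{align}
T^+_\ell[f]&=\sum_{\alpha\in\alpha^{(\ell)}}f(\alpha+\tfrac\ve2)\,\frac{D_\ell|_{\alpha\to\alpha+\ve}}{D_\ell},\nonumber\\
T^-_\ell[f]&=\sum_{\beta\in\beta^{(\ell)}}f(\beta-\tfrac\ve2)\,\frac{D_{\ell+1}|_{\beta\to\beta-\ve}}{D_{\ell+1}} .\label{T}
\end{align}
Each term shifts one entry of one list. The traces of $e^{2\pi\sigma}$ at nodes $2\ell-1$ and $2\ell$ become $T^+_\ell[e^{2\pi u}]$ and $T^-_\ell[e^{2\pi u}]$ respectively.

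\subsection{Wilson loops on odd links}

We claim that $\vev{T^+_\ell[f]+T^-_\ell[f]}$ depends on $f$ only through $f(M\ve/2)$, with $M=M_{2\ell-1}$. Defining $w_a=e^{-i\theta_a}\vev{W^{(a)}}$ and comparing with $f=e^{2\pi u}$, this means
\begin{equation}\label{local}
\vev{T^+_\ell[f]+T^-_\ell[f]}=f(M\ve/2)\,w_{2\ell-1}.
\end{equation}

To prove it, note that $F=\prod_jD_j$ is antisymmetric in the entries of $\alpha^{(\ell)}$, and separately in those of $\beta^{(\ell)}$. Shifting a frozen value therefore gives zero, unless it is the highest frozen $\alpha$ or the lowest frozen $\beta$. In either case the surviving term is proportional to $f(M\ve/2)$.

Next take a real variable $t_n$ and set
\begin{equation}
H(u)=f(u)\,V_\ell(u-\tfrac\ve2)\,F\big|_{\alpha_n=u+\ve/2,\ \beta_n=u-\ve/2}.
\end{equation}
By \eqref{anti}, its two terms in \eqref{T} add up to
\begin{equation}\label{two}
\int_{\mathbb R+\ve/2}H(u)\,du-\int_{\mathbb R-\ve/2}H(u)\,du .
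\end{equation}
Between the two lines, every argument of $\ch$ in $F$ has imaginary part at most $(k-1)/2k$ in modulus, by \eqref{range}. Hence only the poles of $V_\ell$ can contribute. There are three cases.
\begin{enumerate}
\item[1)] For even $M$ the only pole is at $u=0$. If $M=0$, its residue is proportional to $f(0)$, as claimed. Otherwise $\alpha_n=\ve/2$ or $\beta_n=-\ve/2$ coincides with a frozen value, and $F$ vanishes.
\item[2)] For odd $M$ with $|M|\geq3$ the poles are at $u=\pm\ve/2$. The values $0,\pm\ve$ are frozen, so $F$ vanishes at both.
\item[3)] For $M=\pm1$, individual terms are singular at $t_n=0$, but their sum is regular by antisymmetry. We first move the contours of the layer slightly below the real axis for $M=1$, or above it for $M=-1$. Then \eqref{two} encloses only $u=\mp\ve/2$, where $F$ vanishes.
\end{enumerate}
This proves \eqref{local}.

\subsection{Wilson loops on even links}

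The factor $D_\ell$ belongs to link $2\ell-2$. We associate with it the functions
\begin{equation}\label{YR}
Y_\ell(u)=\frac{\prod_{\alpha\in\alpha^{(\ell)}}\sh(u-\alpha)}{\prod_{\beta\in\beta^{(\ell-1)}}\ch(u-\beta)},\qquad
R_\ell(u)=\frac{Y_\ell(u+\ve/2)}{Y_\ell(u-\ve/2)} .
\end{equation}
The function $R_\ell$ has period $i$. Its possible poles are at $\alpha+\ve/2$ and $\beta+i/2-\ve/2$. The frozen factors telescope, and modulo the period all poles lie in $0<\Im u<1/2$. Evaluating the residues and comparing with \eqref{T}, we find
\begin{align}
T^+_\ell[f]&=\frac{2\pi}{\sh\ve}\sum_\alpha\Res_{u=\alpha+\ve/2}f(u)R_\ell(u),\nonumber\\
T^-_{\ell-1}[f]&=-\frac{2\pi}{\sh\ve}\sum_\beta\Res_{u=\beta+i/2-\ve/2}f(u-\tfrac i2)R_\ell(u).\label{res}
\end{align}
Therefore the combination
\begin{equation}\label{E}
E_\ell(\kappa)=T^+_\ell[e^{\kappa u}]-e^{i\kappa/2}\,T^-_{\ell-1}[e^{\kappa u}]
=\frac{2\pi}{\sh\ve}\sum\Res\,e^{\kappa u}R_\ell(u)
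\end{equation}
is a sum over all poles in the strip $-1/4<\Im u<3/4$.

For $\kappa=0$ and $\kappa=2\pi$ the function in \eqref{E} is periodic, and the sum is fixed by its behaviour at infinity. We have $R_\ell(\pm\infty)=e^{\pm i\theta_{2\ell-2}}$, and at large positive $\Re u$
\begin{equation}
R_\ell(u)=e^{i\theta_{2\ell-2}}\big[1+\sh(\ve)\,P_\ell\,e^{-2\pi u}+\dots\big],\qquad
P_\ell=\sum_\alpha e^{2\pi\alpha}+\sum_\beta e^{2\pi\beta}.
\end{equation}
With $[M]=\sin(\pi M/k)/\sin(\pi/k)$, this gives
\begin{equation}\label{E02}
E_\ell(0)=-[M_{2\ell-2}],\qquad E_\ell(2\pi)=e^{i\theta_{2\ell-2}}P_\ell .
\end{equation}
Now $E_\ell(2\pi)$ is precisely the insertion $W^{(2\ell-2)}$, so that
\begin{equation}\label{wP}
w_{2\ell-2}=\vev{P_\ell}.
\end{equation}
Each real variable contributes $\vev{\cosh2\pi t}\geq1$, and a frozen set \eqref{frozen} contributes $[|M|]\geq0$. Hence $w_{2\ell-2}\geq n_\ell+n_{\ell-1}\geq2N$. This proves \eqref{phase} for even links, and so for all links.

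For $0<\kappa<2\pi$ we can bound $E_\ell$. Subtracting the limit at $+\infty$, which has no residues, we have
\begin{equation}\label{Eint}
E_\ell(\kappa)=\frac{1-e^{i\kappa}}{i\sh\ve}\int_{\mathbb R-i/4}du\,e^{\kappa u}\big[R_\ell(u)-R_\ell(+\infty)\big].
\end{equation}
At $u=x-i/4$, a real entry $t$ of either list contributes to $R_\ell$ a factor with squared modulus
\begin{equation}\label{mod}
\frac{\cosh2\pi(x-t)-\sin(\pi/k)}{\cosh2\pi(x-t)+\sin(\pi/k)}<1 .
\end{equation}
This factor differs from its limit at $x\to+\infty$ by at most $Ce^{-2\pi(x-t)}$. Here and below $C$ stands for constants that depend only on $k$, $r$ and $\kappa$. The frozen factors are bounded on this line and approach their limit as $e^{-2\pi x}$. For numbers of modulus at most one, $|\prod a_n-\prod b_n|\leq\sum|a_n-b_n|$. So for every configuration
\begin{equation}\label{point}
|R_\ell(x-\tfrac i4)-R_\ell(+\infty)|\leq C\min\big(1,\,Qe^{-2\pi x}\big),\qquad
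Q=1+\sum_{\rm real\ entries}e^{2\pi t}.
\end{equation}
Integration gives $|E_\ell(\kappa)|\leq CQ^{\kappa/2\pi}$. The measure is positive, so Jensen's inequality applies, and $\vev Q\leq1+w_{2\ell-2}$ by \eqref{wP}. We conclude that
\begin{equation}\label{bound}
|\vev{E_\ell(\kappa)}|\leq C\,(1+w_{2\ell-2})^{|\kappa|/2\pi},\qquad |\kappa|<2\pi .
\end{equation}
For $\kappa<0$ one subtracts $R_\ell(-\infty)$ instead and uses the symmetry $t\to-t$. For $\kappa=0$ one uses \eqref{E02}.

\subsection{Sum rules and ratios}

For $s=1,\dots,r-1$ choose
\begin{equation}
\omega=e^{2\pi is/r},\qquad \kappa_s=2\pi\Big(1-\frac{2s}r\Big),
\end{equation}
so that $\omega e^{i\kappa_s/2}=-1$. In $\sum_\ell\omega^\ell E_\ell(\kappa_s)$ the terms $T^+_\ell$ and $T^-_\ell$ then have the same coefficient $\omega^\ell$. Applying \eqref{local}, we obtain the exact identities
\begin{equation}\label{sum}
\sum_{\ell=1}^r x_\ell^s\,\vev{W^{(2\ell-1)}}=\sum_{\ell=1}^r\omega^\ell\vev{E_\ell(\kappa_s)},\qquad
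x_\ell=\exp\frac{2\pi i(k\ell-M_{2\ell-1})}{rk}.
\end{equation}
For even $r$ and $s=r/2$, the right side is given by \eqref{E02}. This yields a closed sum rule at finite $N$,
\begin{equation}\label{exact}
\sum_{\ell=1}^r(-1)^\ell w_{2\ell-1}=\sum_{\ell=1}^r(-1)^\ell\,[M_{2\ell}] .
\end{equation}

In general, \eqref{bound} shows that the right side of \eqref{sum} is at most $C(1+S)^{1-2/r}$ in modulus, where $S=\sum_aw_a$. For $s=0$ the left side is $\vev W$. By \eqref{range}, the integers $k\ell-M_{2\ell-1}$ increase strictly with $\ell$, and they advance by $rk$ around the quiver. So the $x_\ell$ are distinct, and the Vandermonde system is inverted by Lagrange interpolation,
\begin{equation}\label{lag}
\vev{W^{(2\ell-1)}}=\vev W\prod_{j\neq\ell}\frac1{1-x_\ell/x_j}+O\big((1+S)^{1-2/r}\big).
\end{equation}
Put $a=2\ell-1$ and $\xi_j=\pi(jk+M_a-M_{a+2j})/rk$. Then
\begin{equation}
1-\frac{x_\ell}{x_{\ell+j}}=2ie^{-i\xi_j}\sin\xi_j,\qquad
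\sum_{j=1}^{r-1}\xi_j=\frac{\pi(r-1)}2+\theta_a-\theta ,
\end{equation}
and the product in \eqref{lag} equals $e^{i(\theta_a-\theta)}c_a$. The same holds on even links, whose phases $\theta_a$ have the same average $\theta$.

Summing the moduli over all links gives $S\leq C|\vev W|+C(1+S)^{1-2/r}$. The exponent is less than one, so $1+S\leq C(1+|\vev W|)$. Substituting this in \eqref{lag} proves \eqref{ratio}. Since $S\geq4rN$, it also proves that $|\vev W|\to\infty$, so the relative error vanishes at large $N$.

As an example, take $r=k=3$ and ranks $(N+1,N,N,N,N,N)$. At large $N$
\begin{equation}
w_1:w_3:w_5=\sin\tfrac{3\pi}9:\sin\tfrac{2\pi}9:\sin\tfrac{4\pi}9 .
\end{equation}
One extra unit of rank thus changes the loops by finite factors, even on links that do not touch the modified node.

\section{The large $N$ limit}\label{s4}

We now fix the normalization by expanding \eqref{pos} about its real saddle point, at fixed $k$ and $M_a$. We look for a solution in which each layer fills one interval, with endpoints at $\pm\Lambda+O(1)$. Both $\Lambda$ and the density will be of order $\sqrt N$. The calculation does not use \eqref{ratio}, so it also checks the coefficients $c_a$.

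\subsection{The saddle point}

Let $y_\ell=\partial_u\log Y_\ell$. With $\mathcal P$ denoting the principal value, the equation for layer $\ell$ is
\begin{equation}\label{saddle}
\partial_t\log V_\ell(t)+\mathcal P\,y_\ell(t)-\mathcal P\,y_{\ell+1}(t+\tfrac i2)=0 .
\end{equation}
The boundary values $y_\ell(t+i0)$ and $y_{\ell+1}(t+\frac i2-i0)$ differ from their principal values by the same term $-i\pi\rho_\ell(t)$, where $\rho_\ell$ is the density. So on the support
\begin{equation}\label{glue}
Y_{\ell+1}(t+\tfrac i2-i0)={\rm const}\times V_\ell(t)\,Y_\ell(t+i0).
\end{equation}
As in affine ADE matrix models \cite{Kostov}, this glues the $r$ strips $0<\Im u<1/2$ into a cylinder of circumference $r/2$. Let $R^{\rm cl}_\ell$ be the saddle point value of $R_\ell$, continued from its strip through the supports. From \eqref{anti} and \eqref{glue},
\begin{equation}\label{per}
R^{\rm cl}_{\ell+1}(u+\tfrac i2)=-R^{\rm cl}_\ell(u),\qquad
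R^{\rm cl}_\ell(u+\tfrac{ir}2)=(-1)^rR^{\rm cl}_\ell(u).
\end{equation}

In the continued $Y_\ell$, the frozen values of layer $\ell$ and the poles of $V_\ell$ combine into one string of zeros. For either sign of $M=M_{2\ell-1}$, it lies at $m\ve$ with $m=\frac{M-1}2,\frac{M-3}2,\dots$. In $R^{\rm cl}_\ell$ the string telescopes to a single pole at $M\ve/2$. Thus $R^{\rm cl}_\ell$ has no zeros, and one simple pole for each layer $j$, at
\begin{equation}
u_j=\tfrac\ve2\big(M_{2j-1}-k(j-\ell)\big).
\end{equation}
These properties determine it away from the endpoints,
\begin{equation}\label{Rcl}
R^{\rm cl}_\ell(u)=\Omega\prod_{j=\ell}^{\ell+r-1}\frac{i}{\sh\big(\frac2r(u-u_j)\big)} .
\end{equation}
Indeed, the ratio of the two sides is holomorphic, periodic and nonzero. Its logarithm is therefore a linear function plus modes $e^{4\pi nu/r}$. The symmetry $t\to-t$ excludes a linear term. The logarithm is at most of order $N$ near the endpoints, so the modes with $n\neq0$ are exponentially small in the interior.

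To fix the phase of $\Omega$, take $u=h\ve/2$ with
\begin{equation}\label{window}
\max(1,M_{2\ell-1})<h<k+\min(-1,M_{2\ell-3}).
\end{equation}
This interval is not empty, by \eqref{range}. At such a point the contributions of $t$ and $-t$ to \eqref{YR} are complex conjugate, and the frozen factors are positive. Each factor of the product in \eqref{Rcl} is positive too. So $\Omega>0$, and by \eqref{per} it does not depend on $\ell$.

To fix its size, consider the line $\Im u=1/4$, where \eqref{mod} is inverted. Each real entry contributes $\pi/2k$ to the integral of $\log|R_\ell|$ along this line, so
\begin{equation}\label{count}
\int dx\,\log|R^{\rm cl}_\ell(x+\tfrac i4)|=\frac{\pi N}k+O(1).
\end{equation}
The integrand is $\pi/k$ times the density smeared over a unit distance, apart from the frozen factors. By \eqref{Rcl} it equals $\log\Omega-2\pi|x|$, up to terms localized near the origin and the endpoints. There is no hard wall, so the support ends where this profile has dropped to order one, at $2\pi\Lambda=\log\Omega+O(1)$. The left side of \eqref{count} is then $(\log\Omega)^2/2\pi+O(1)$, and
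\begin{equation}\label{Omega}
\log\Omega=\pi\sqrt{2N/k}+O(N^{-1/2}).
\end{equation}

\subsection{Fluctuations}

The short--distance repulsion in \eqref{pos} is that of a hermitian matrix model. So the mean density receives no correction of order one, and non--Gaussian terms are suppressed by inverse powers of the density. Since $\log R_\ell$ is linear in the densities, to this accuracy $\vev{R_\ell}=R_\ell^{\rm cl}e^{\Sigma/2}$, with $\Sigma$ the variance of $\log R_\ell$. The variance is the linear response of $\log R_\ell(u)$ to an insertion of $R_\ell(u)$.

Let $u_\pm=u\pm\ve/2$ lie in the strip $0<\Im v<1/2$. The insertion acts on the eigenvalues like an extra factor $\sh(v-u_+)/\sh(v-u_-)$ in $Y_\ell(v)$. With this factor included, \eqref{glue} is unchanged. The total variation of $y$ is then single valued on the cylinder, and its only poles are at $u_\pm$, with residues $\pm1$. Hence
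\begin{equation}
\delta y_\ell(v)+\partial_v\log\frac{\sh(v-u_+)}{\sh(v-u_-)}
=\partial_v\log\frac{\sh\frac2r(v-u_+)}{\sh\frac2r(v-u_-)} .
\end{equation}
An additive constant would change the density along the whole support, so at fixed $N$ it is $O(1/\Lambda)$. Setting $g(x)=\sh(2x/r)/\sh x$, we get
\begin{equation}\label{Rvev}
\Sigma=\int_{u_-}^{u_+}\delta y_\ell\,dv=2\log\frac{g(0)}{g(\ve)},\qquad
\vev{R_\ell(u)}\simeq\frac{2\sin\frac\pi k}{r\sin\frac{2\pi}{rk}}\,R^{\rm cl}_\ell(u).
\end{equation}

We now use \eqref{local} with $f(u)=e^{-(u-u_\ell)^2}$, which suppresses the endpoint regions. Let $\gamma_\ell$ be a line $\Im u=h/2k$, with $h$ as in \eqref{window}. It separates the two families of poles in \eqref{res}. Each sum of residues is thus an integral along $\gamma_\ell$ plus one along $\Im u=-1/4$ or $3/4$. The latter is $O(1)$ by \eqref{point}. Therefore
\begin{equation}
w_{2\ell-1}=-\frac1{i\sh\ve}\Big[\int_{\gamma_\ell}f(u)\vev{R_\ell(u)}\,du+\int_{\gamma_{\ell+1}}f(u-\tfrac i2)\vev{R_{\ell+1}(u)}\,du\Big]+O(1).
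\end{equation}
By \eqref{per} and \eqref{Rvev}, the two integrals combine into a contour around the single pole $u_\ell$. This gives
\begin{equation}\label{final}
w_{2\ell-1}\simeq\frac{2\pi}{\sh\ve}\,\frac{2\sin\frac\pi k}{r\sin\frac{2\pi}{rk}}\,\Res_{u=u_\ell}R^{\rm cl}_\ell(u)
=\frac{c_{2\ell-1}\,\Omega}{2\sin\frac{2\pi}{rk}} .
\end{equation}
The coefficients agree with those of section \ref{s3}. The Lagrange weights in \eqref{lag} add up to one, so $\sum_{a\,\rm odd}e^{i\theta_a}c_a=e^{i\theta}$. With \eqref{Omega}, this gives \eqref{norm}.

For $r=1$ we recover the ABJM prefactor of \cite{KMSS} and the ABJ framing phase of \cite{DMP}. For equal ranks $c_a=1/r$, and \eqref{final} is the large $N$ limit of the Fermi gas result of \cite{OWZ2}.

\section{M2--branes in $\mathrm{AdS}_4\times\mathrm S^7/(\mathrm Z_{rk}\times\mathrm Z_r)$ spacetime}\label{s5}

The orbifold group $\Gamma$ acts on $(z_1,z_2,z_3,z_4)$. It is generated by the overall phase $e^{2\pi i/rk}$ and by $\mathrm{diag}(1,1,e^{2\pi i/r},e^{2\pi i/r})$. Following \cite{IY}, we describe rank differences by torsion of the three--form potential on this same orbifold. A flat potential enters neither the Killing spinor equations nor the kappa symmetry projector. The supersymmetry analysis of \cite{LMPZ} is therefore unchanged: an M2--brane at $|z_1|=1$ and an anti--M2--brane at $|z_2|=1$ preserve the same supercharges.

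The representation of the dual loops is fixed by a conserved charge. The elements of $\Gamma$ with fixed points generate $\mathrm Z_r\times\mathrm Z_r$, so the quotient space has fundamental group $\mathrm Z_k$. The two branes wind its generator in opposite directions. In the gauge theory, the charge of a line under the common $U(1)$ of all nodes is conserved modulo $k$, because matter is neutral and monopoles carry multiples of $k$. The fundamental $\psi_1$-- and $\psi_2$--loops both have charge $+1$. For $k\geq3$ they cannot be dual to a brane and an antibrane. The pair with the right charges is the one in \eqref{deg}, which is degenerate for all ranks.

We now compare with \eqref{norm}. The M2--brane wraps an $\mathrm{AdS}_2$ of radius $\mathcal R/2$ and a circle of length $2\pi\mathcal R/rk$, where $\mathcal R^6=32\pi^2r^2kN\ell_p^6$. Its regularized action is
\begin{equation}
I_{\rm M2}=\frac1{4\pi^2\ell_p^3}\,(-2\pi)\frac{\mathcal R^2}4\,\frac{2\pi\mathcal R}{rk}=-\pi\sqrt{2N/k}.
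\end{equation}

For $\mathrm S^7/\mathrm Z_K$ the fluctuations form levels $\nu=Kn/2$, $n\in\mathbb Z$, on the unit $\mathrm{AdS}_2$ \cite{GT}. A level contains three complex scalars with $m^2=\nu(\nu+1)$ and one with $m^2=(\nu+1)(\nu+2)$. It also contains three Dirac fermions of mass $|\nu+1|$ and one of mass $|\nu|$. For $K>2$ the one--loop factor is $1/(2\sin\frac{2\pi}K)$.

Our brane lies on the singular locus $z_3=z_4=0$. Its circle can close in $r$ ways, which differ by a phase $e^{2\pi ij/r}$ on $z_3,z_4$. For $j=0$ the problem is that of \cite{GT} with $K=rk$. The extra phase commutes with the preserved supercharges. It therefore acts only on the multiplet of $z_3,z_4$, which consists of two scalars with $m^2=\nu(\nu+1)$ and two fermions of masses $|\nu|$ and $|\nu+1|$. Its levels become $\nu=k(rn+j)/2$.

The $\mathrm{AdS}_2$ determinants used in \cite{GT} give effective actions obeying
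\begin{equation}
\partial_b\Gamma_{\rm scalar}=2b\,\psi^{(0)}(b+\tfrac12),\qquad
\partial_m\Gamma_{\rm fermion}=1-2m\,\psi^{(0)}(m+1),
\end{equation}
where $b^2=m^2+\frac14$ for the scalar and $\psi^{(0)}$ is the digamma function. We have omitted cutoff terms, which cancel within the multiplet. For $\nu\geq0$ the multiplet gives
\begin{equation}
\partial_\nu\Gamma=2(2\nu+1)\psi^{(0)}(\nu+1)+2-2\nu\,\psi^{(0)}(\nu+1)-2(\nu+1)\psi^{(0)}(\nu+2)=0 .
\end{equation}
Its spectrum is invariant under $\nu\to-1-\nu$, and for $k\geq3$ no level lies in $-1<\nu<0$. So the twist has no effect, and each of the $r$ closures gives
\begin{equation}\label{ZM2}
|Z_{\rm M2}|\simeq\frac{e^{\pi\sqrt{2N/k}}}{2\sin\frac{2\pi}{rk}} .
\end{equation}
This is the modulus of \eqref{norm}, which is likewise independent of the rank differences. The brane thus has the normalization of the global operator $W$. This free--field calculation omits the coupling to the torsion, so it does not derive $\theta$ or the $c_a$.

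\section{Conclusions and discussion}\label{s6}

We have extended the correspondence of \cite{LMPZ} to unequal ranks, and from supercharges to expectation values. The particle and antiparticle loops are exactly degenerate. In the range \eqref{range}, the matrix model fixes the phase of each double--node loop exactly and their ratios to all orders in $1/N$. At leading order
\begin{equation}
\vev{W^{(a)}}\simeq\frac{e^{i\theta_a}\,e^{\pi\sqrt{2N/k}}}{2\sin\frac{2\pi}{rk}}\;
\prod_{j=1}^{r-1}\frac1{2\sin\frac{\pi(jk+M_a-M_{a+2j})}{rk}} .
\end{equation}
For $r\geq3$ the moduli of loops on different odd links generally differ by finite factors. In their sum, the dependence on the rank differences reduces to a phase.

Three questions remain open. First, we have not computed the $1/\sqrt N$ corrections to the common normalization \eqref{norm}. We expect them to sum to a ratio of Airy functions, as for equal ranks \cite{OWZ2}.

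Second, the weights in \eqref{lag} are the fixed point terms of the holomorphic Lefschetz formula for $\mathbb{CP}^{r-1}$. This suggests that the double--node loops describe $r$ states of an M2--brane on the $A_{r-1}$ singularity, with $x_\ell$ the holonomies of the gauge field living there. We offer this only as a conjecture.

Third, the fundamental $\psi_2$--loop is not the anti--M2--brane, and we have not identified its dual. Our results also do not explain its three--loop difference from the $\psi_1$--loop at framing zero \cite{BGLMPS}.

\appendix

\section{Transformation of the matrix model}\label{aA}

For unequal ranks \eqref{mm} is oscillatory and need not converge absolutely. As in \cite{Assel,HK}, we define Fresnel integrals of growing exponentials by analytic continuation in the exponent. A delta function at a complex point means evaluation of an analytic function there.

Suppose that $x$ has $M\geq0$ more entries than $y$. The Cauchy--Vandermonde identity \cite{MM} reads
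\begin{equation}\label{CV}
D(x;y)=\pm\det\Big[\,K_M(x_i-y_j)\ \Big|\ e^{2\pi mx_i}\Big],\qquad K_M(s)=\frac{e^{-\pi Ms}}{\ch s},
\end{equation}
with $m$ as in \eqref{frozen}. The case $M<0$ is the transpose. Since $K_M+K_{M-2}=e^{-\pi(M-1)s}$, column operations reduce $K_M$ to $\pm K_0$ or $\pm K_1$. With $[\hat x,\hat p]=i/2\pi$, these are the kernels of $1/\ch\hat p$ and $i/\sh\hat p$. The prescription at $p=0$ is irrelevant, since it only adds a multiple of the column $m=0$.

We regard \eqref{mm} as the trace of a product of kernels, with the Gaussians attached to the odd links. We then conjugate every kernel by $U=e^{i\pi\hat p^2/k}$, acting on each eigenvalue. This operator commutes with functions of $\hat p$ and multiplies $e^{2\pi mx}$ by $e^{-i\pi m^2/k}$. So even links change only by a constant phase. On odd links we use
\begin{align}
Ue^{i\pi k\hat x^2}\,\hat p\;e^{-i\pi k\hat x^2}U^{-1}&=-k\hat x,\nonumber\\
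\big(Ue^{i\pi kx^2+2\pi mx}\big)(t)&=\sqrt{i/k}\;e^{i\pi m^2/k}\,\delta(t-m\ve).
\end{align}
Up to a constant, an odd link becomes $\det[V_\ell(\alpha_i)\delta(\alpha_i-\beta_j)\,|\,\delta(\alpha_i-m\ve)]$. The even links are antisymmetric, so all terms of this determinant contribute equally. This gives \eqref{pos}. The constants cancel in normalized averages.

The WL insertion becomes
\begin{equation}
Ue^{2\pi\hat x}U^{-1}=e^{\pi\hat p/k}e^{2\pi\hat x}e^{\pi\hat p/k}.
\end{equation}
It maps $F(t)$ to $e^{2\pi(t-\ve/2)}F(t-\ve)$ when acting to the right, and to $e^{2\pi(t+\ve/2)}F(t+\ve)$ when acting to the left. Letting it act on the adjacent even link gives \eqref{T}.

To check convergence, bound each $\sh$ and $1/\ch$ by a constant times its asymptotic exponential, after cancelling the pole of $V_\ell$ at the origin. Let $q^\pm_\ell(\tau)$ be the number of variables in layer $\ell$ with $\pm t>\tau$. Counting the pairs separated by each threshold $\tau$, the integrand is at most a constant times $\exp\big(-\pi\int_0^\infty[\mathcal E(q^+)+\mathcal E(q^-)]\,d\tau\big)$, where
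\begin{equation}
\mathcal E(q)=\sum_{\ell=1}^r\big[(q_\ell-q_{\ell+1})^2+(k+M_{2\ell-2}-M_{2\ell})\,q_\ell\big].
\end{equation}
If the $q_\ell$ are not all equal, then $\mathcal E\geq2+1$ by \eqref{range}. If they are equal and nonzero, then $\mathcal E\geq rk\geq3$. The integrand therefore decays at least as $e^{-3\pi\max|t|}$. The same estimate holds after the imaginary shifts of section \ref{s3}.

\section{Checks at weak coupling}\label{aB}

In our normalization, the two--loop matrix model result in eq.~(4.8) of \cite{BGLMPS} is equivalent to
\begin{equation}\label{weak}
w_1=N_1+N_2-\frac{\pi^2}{6k^2}\big(N_1^3+N_2^3-N_1-N_2-3N_0N_1^2-3N_2^2N_3\big)+\dots
\end{equation}
This is real, as \eqref{phase} requires. For even $r$, the alternating sum over odd links can be regrouped by even links,
\begin{equation}
\sum_\ell(-1)^\ell w_{2\ell-1}=\sum_\ell(-1)^\ell\Big[M_{2\ell}-\frac{\pi^2}{6k^2}\big(M_{2\ell}^3-M_{2\ell}\big)+\dots\Big].
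\end{equation}
This is the expansion of \eqref{exact}.

Sending $k\to-k$ conjugates the matrix model. So \eqref{phase} implies that $w_a$ contains only even powers of $1/k$, and all odd orders of $\vev{W^{(a)}}$ come from the phase. In particular, \eqref{weak} predicts that the three--loop terms of $\vev{W^{(1)}}$ involving three different ranks are
\begin{equation}\label{three}
-\frac{i\pi^3}{2k^3}\big(N_0N_1^2N_2-N_1N_2^2N_3\big).
\end{equation}
To check this directly, put $X=2\pi\sigma^{(a)}$, which has propagator $G=2\pi i(-1)^{a+1}/k$. The two adjacent links add $-\frac18(N_{a-1}+N_{a+1})\Tr X^2$ to the exponent. This replaces $G$ by $G/[1+\frac14G(N_{a-1}+N_{a+1})]$. The term of $\frac12\vev{\Tr X^2}$ proportional to $N_{a-1}N_{a+1}$ is then $G^3N_{a-1}N_a^2N_{a+1}/16$. Summing over $a=1,2$ reproduces \eqref{three}.\footnote{Eq.~(4.11) of \cite{BGLMPS} has the same colour structure and magnitude, with the opposite sign relative to the one--loop term. The sign found here follows from $G^2<0$.}

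\end{document}
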